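\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Orthogonal polynomials via matrix weights]{Mean convergence and the
Steklov problem for orthogonal polynomials via matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the doubling measures on the circle whose orthogonal
polynomial expansions are uniformly bounded in $L^p$ for some $p\neq2$. They
include all $A_\infty$ weights, for which we also solve the $L^p$ Steklov
problem. For weights $1\le w\le T$ we show that the critical exponent of both
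problems exceeds $2$ by an amount of exact order $T^{-1/3}$. The proofs treat
the Christoffel--Darboux kernel as a commutator and factor it through a
$2\times2$ matrix weight.
\end{abstract}

\section{Introduction}

Let $\mu$ be a finite positive Borel measure with infinite support on the unit
circle $\T$, and let $\varphi_0,\varphi_1,\dots$ be its orthonormal
polynomials, with positive leading coefficients. Let $S_n$ be the orthogonal
projection of $L^2(\mu)$ onto the space $\Pi_n$ of polynomials of degree less
than $n$, and put
\[
E(\mu)=\Big\{p\in(1,\infty):\ \sup_{n\ge1}\|S_n\|_{L^p(\mu)\to L^p(\mu)}<\infty\Big\}.
\]
By duality and interpolation, $E(\mu)$ is an interval containing $2$. For
Lebesgue measure it is $(1,\infty)$, by the theorem of M.~Riesz. The
\emph{problem of mean convergence} asks for which measures it contains more
than one point. Its companion, the \emph{$L^p$ Steklov problem}, asks when
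$\sup_n\|\varphi_n\|_{L^p(\mu)}<\infty$ for some $p>2$.

Mean convergence was first studied on $[-1,1]$. Pollard \cite{P}, Newman and
Rudin \cite{NR} and Muckenhoupt \cite{Mu} settled the Legendre and Jacobi
cases, and Badkov \cite{Ba} treated generalized Jacobi weights. M\'at\'e, Nevai
and Totik \cite{MNT} gave necessary conditions for general weights. The
classical sufficiency proofs combine pointwise bounds for the polynomials with
scalar weighted inequalities for the Hilbert transform.

For rough weights those pointwise bounds fail. Rakhmanov \cite{Ra} disproved
Steklov's conjecture that a weight bounded from below has bounded polynomials,
and Aptekarev, Denisov and Tulyakov \cite{ADT} showed that the extremal growth
is $\sqrt n$. If $1\le w\le T$, an argument of Nazarov recorded in \cite{D}
bounds $\varphi_n$ in $L^p$ for $p<2+c/T$. In the other direction, Denisov
\cite{D} constructed such weights with $\|\varphi_n\|_\infty$ growing like a
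power of $n$ close to $1/2$ when $T$ is large. These two results do not match
in their dependence on $T$.

The $L^p$ bounds were extended by Denisov and Rush \cite{DR} to weights with
$w,w^{-1}\in BMO$, and by Alexis, Aptekarev and Denisov \cite{AAD} to all
$A_2$ weights. To our knowledge, both problems have remained open for $A_t$
weights with $t>2$. Note that $A_2$ does not contain $|\sin x|$, the weight on
the circle that corresponds to the Legendre polynomials.

Our approach comes from commutator theory. Isralowitz, Rivera-R\'ios and
S\'aez-Rivas \cite[Section 6.1]{IRS}, building on \cite{IPT}, write an
iterated commutator as $\Psi(\mathcal T\otimes I)\widetilde\Psi$, where
$\mathcal T$ is a singular integral and the symbols are stored in a block row
$\Psi$ and a block column $\widetilde\Psi$. Instead of estimating the entries
of $\Psi$ separately, they apply to the enlarged system either convex body
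domination \cite{NPTV} or a matrix weighted inequality. The
Christoffel--Darboux formula gives $S_n$ a factorization of the same form. We
show that the resulting matrix weight can be controlled through its
determinant, with no previous knowledge of the size of $\varphi_n$.

\section{Main Results}

\subsection{Mean convergence for doubling measures}
We identify $x\in\mathbb R/2\pi\mathbb Z$ with $\zeta=e^{ix}$, write $|x-y|$
for the distance in this group, and put $dm=dx/2\pi$. The measure $\mu$ is
\emph{doubling} if $\mu(2I)\le D\mu(I)$ for all arcs $I$. It may be singular.
Its density at scale $1/n$ is
\[
w_n(x)=n\,\mu([x-1/n,x+1/n]).
\]

\begin{theorem}\label{th:main}
For a doubling measure $\mu$ the following are equivalent.
\begin{enumerate}
\item[(i)] $E(\mu)\ne\{2\}$.
\item[(ii)] $E(\mu)$ is an open interval.
\item[(iii)] $\sup_n\|\log w_n\|_{BMO}<\infty$.
\end{enumerate}
They hold whenever $d\mu=w\,dx$ with $w\in A_\infty=\bigcup_{t<\infty}A_t$.
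\end{theorem}

This rests on a description of $E(\mu)$ by a matrix Muckenhoupt condition. Let
$\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$, let $P_z$ be the Poisson
kernel at a point $z$ of the unit disc, and define
\begin{equation}\label{eq:defV}
\Psi=(\varphi_n^*,\varphi_n),\qquad
V(z)=\int_\T P_z\,\Psi^*\Psi\,d\mu,\qquad
U_n(x)=V\big((1-\tfrac1n)e^{ix}\big).
\end{equation}
Here $\Psi$ is a row and $\Psi^*$ is its adjoint, so $V(z)$ is a $2\times2$
matrix.

\begin{theorem}\label{th:crit}
Let $\mu$ be doubling and $1<p<\infty$. Then $p\in E(\mu)$ if and only if
\[
\sup_n\big[w_n^{1-p/2}U_n^{p/2}\big]_{A_p}<\infty .
\]
This supremum and $\sup_n\|S_n\|_{L^p(\mu)\to L^p(\mu)}$ are bounded in terms
of each other, $p$ and $D$. If they are finite, then also
$\sup_n[w_n^{1-p/2}]_{A_p}<\infty$.
\end{theorem}

\begin{remark}
For $d\mu=|\sin x|\,dx$ the last condition reads $4/3<p<4$, which is Pollard's
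range for Legendre series.
\end{remark}

The polynomials themselves satisfy the following bounds.

\begin{theorem}\label{th:stek}
Let $\mu$ be doubling. There are $q>1$ and $C$, depending only on $D$, such
that for all $n\ge1$
\[
\big\|w_n|\varphi_n|^2\big\|_{L^q(m)}\le C
\qquad\text{and}\qquad w_n|\varphi_n|^2\le Cn^{1/q}.
\]
If $d\mu=w\,dx$ with $w\in A_\infty$, then
$\sup_n\|\varphi_n\|_{L^p(\mu)}<\infty$ for some $p>2$.
\end{theorem}

\subsection{Quantitative estimates for bounded weights}
Let $\mathcal W_T$ be the set of measures $w\,dm$ with $1\le w\le T$. Define
\begin{align*}
p_S(T)&=\sup\Big\{p:\ \sup_{\mu\in\mathcal W_T}\sup_n
\|S_n\|_{L^p(\mu)\to L^p(\mu)}<\infty\Big\},\\
p_\varphi(T)&=\sup\Big\{p:\ \sup_{\mu\in\mathcal W_T}\sup_n
\|\varphi_n\|_{L^p(m)}<\infty\Big\},
\end{align*}
and $M_n(T)=\sup_{\mu\in\mathcal W_T}\|\varphi_n\|_{L^\infty(\T)}$.

\begin{theorem}\label{th:sharp}
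There are absolute constants $c,C,T_0>0$ such that for $T\ge T_0$
\[
2+cT^{-1/3}\le p_S(T)\le p_\varphi(T)\le2+CT^{-1/3},
\]
and, with positive constants $c_T,C_T$ independent of $n\ge1$,
\[
c_T\,n^{\frac12-CT^{-1/3}}\le M_n(T)\le C_T\,n^{\frac12-cT^{-1/3}}.
\]
\end{theorem}

\begin{remark}
We do not determine the best constants $c$ and $C$, and the weights that give
the lower bound for $M_n(T)$ depend on $n$. Nor do we address mean convergence
for measures that are not doubling.
\end{remark}

Section \ref{sec:pre} collects the tools we need. Section \ref{sec:key}
contains the key lemmas, which hold for arbitrary measures, and Section
\ref{sec:U} applies them to doubling measures. The main results are proved in
Section \ref{sec:proofs} and transferred to $[-1,1]$ in Section \ref{sec:app}.

We close with some related work. Muckenhoupt-type conditions on the Hamiltonian
of a canonical system appear in the work of Bessonov \cite{Be}, whereas our
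weights are functions of the spectral variable. Lemma \ref{lem:det} is a matrix
form of Khrushchev's formula \cite{K}. For recent progress on convex body
domination and on sharp matrix weighted bounds see \cite{LL,JQWX}; only
qualitative bounds are needed here.

\section{Definitions and preliminaries}\label{sec:pre}

\subsection{Matrix weights}
Let $W$ be a positive definite $2\times2$ matrix function on $\T$, let
$1<p<\infty$ and put $X=W^{1/p}$. We write $\|g\|_{L^p(W)}=\|Xg\|_{L^p(dx)}$
and, following \cite{Ro},
\[
[W]_{A_p}=\sup_I\fint_I\Big(\fint_I\|X(x)X(y)^{-1}\|^{p'}dy\Big)^{p/p'}dx,
\]
where $I$ runs over all arcs. We use three known facts \cite{NT,V,G,Ro}.

\begin{itemize}
\item[(M1)] $[W]_{A_p}^{1/p}$ is comparable to the supremum over $I$ of the
norms of the averaging operators $g\mapsto\chi_I\fint_Ig$ on $L^p(W)$.
\item[(M2)] If $P_+$ is the Riesz projection, the norm of $P_+\otimes I_2$ on
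$L^p(W)$ is bounded in terms of $p$ and $[W]_{A_p}$.
\item[(M3)] There are $\delta,C>0$, depending only on $p$ and $[W]_{A_p}$, such
that every arc $I$ has a positive definite matrix $R_I$ with
\[
\fint_I\|XR_I^{-1}\|^{p+\delta}+\fint_I\|R_IX^{-1}\|^{p'+\delta}\le C.
\]
\end{itemize}
These are usually stated on the line, and they pass to $\T$ by periodic
extension. For (M2), note that the periodic and nonperiodic Hilbert kernels
differ locally by a bounded kernel, which H\"older's inequality controls by
$[W]_{A_p}$.

\subsection{Doubling measures and polynomials}
Fix $n\ge1$ and put $d(x,y)=1+n|x-y|$, so that $d(x,t)\le d(x,y)d(y,t)$. Primes
on functions denote derivatives with respect to $x$.

Choose an even smooth function $\chi$, equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$, and let $\Lambda_n(x)=\sum_k\chi(k/n)e^{ikx}$. Convolution with
$\Lambda_n\,dm$ reproduces trigonometric polynomials of degree at most $n$. For
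every $N$ we have
\begin{equation}\label{eq:Lambda}
|\Lambda_n^{(j)}(x)|\lesssim_N n^{1+j}d(x,0)^{-N},\qquad j=0,1,2.
\end{equation}

For the rest of this subsection $\mu$ is doubling and $s=\log_2D$. Implicit
constants may depend on $D$ and on the exponents involved, but not on $n$. The
doubling property gives
\begin{equation}\label{eq:doub}
w_n(y)\lesssim d(x,y)^sw_n(x),\qquad
n\int d(x,y)^{-s-1}d\mu(y)\lesssim w_n(x).
\end{equation}
The next two lemmas are localized versions of results of Mastroianni and Totik
\cite{MT}. We include their short proofs.

\begin{lemma}\label{lem:local}
Let $Q$ be a trigonometric polynomial of degree at most $n$, let
$1\le p<\infty$ and $M>0$. Then
\begin{align}
|Q(x)|^p+n^{-p}|Q'(x)|^p&\lesssim\frac n{w_n(x)}\int|Q(y)|^pd(x,y)^{-M}d\mu(y),
\label{eq:point}\\
\int|Q|^pd\mu&\lesssim\int|Q|^pw_n\,dx.\label{eq:out}
\end{align}
If $f\in L^p(\mu)$ and $g(y)=\int\Lambda_n(y-t)f(t)\,d\mu(t)$, then
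\begin{equation}\label{eq:in}
\int|g|^pw_n^{1-p}dx\lesssim\int|f|^pd\mu.
\end{equation}
\end{lemma}

\begin{proof}
Put $k=M+s$ and consider the Peetre maximal function
$Q^\#(x)=\max_y|Q(y)|d(x,y)^{-k}$. By \eqref{eq:Lambda},
\[
|Q'(y)|\lesssim nQ^\#(y)\le n\,d(x,y)^kQ^\#(x).
\]
If the maximum defining $Q^\#(x)$ is attained at $y_0$, it follows that
$|Q'(y)|\lesssim n|Q(y_0)|$ for $|y-y_0|\le1/n$. Thus $|Q|\ge|Q(y_0)|/2$ on an
arc of length $c/n$ centered at $y_0$. This arc has measure
$\gtrsim d(x,y_0)^{-s}w_n(x)/n$. Hence the right side of \eqref{eq:point} is
$\gtrsim Q^\#(x)^pd(x,y_0)^{kp-M-s}\ge Q^\#(x)^p$, which proves
\eqref{eq:point}.

By \eqref{eq:Lambda}, \eqref{eq:doub} and H\"older's inequality,
\begin{align*}
|Q(x)|^p&\lesssim n\int|Q(y)|^pd(x,y)^{-s-2}dy,\\
|g(x)|^p&\lesssim w_n(x)^{p-1}\,n\int|f(y)|^pd(x,y)^{-s-2}d\mu(y).
\end{align*}
Integrating the first against $d\mu$ and the second against $w_n^{1-p}dx$ gives
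\eqref{eq:out} and \eqref{eq:in}.
\end{proof}

Let $K_n(z,\xi)=\sum_{k<n}\varphi_k(z)\overline{\varphi_k(\xi)}$ be the kernel
of $S_n$. We write $K_n(\zeta)=K_n(\zeta,\zeta)$, which is the maximum of
$|Q(\zeta)|^2/\|Q\|^2_{L^2(\mu)}$ over nonzero $Q\in\Pi_n$.

\begin{lemma}\label{lem:bern}
Let $h=d(x,\cdot)^{-N}$ with $N\ge2$. Then $\int hK_n\,d\mu\gtrsim1$, and
$\|Q'\|_{L^2(h\mu)}\lesssim n\|Q\|_{L^2(h\mu)}$ for all $Q\in\Pi_{n+1}$.
\end{lemma}

\begin{proof}
Take an integer $l\ge s+1$ and $k=\lceil n/l\rceil$. The polynomial
$Q_y(t)=\big(k^{-1}\sum_{0\le j<k}e^{ij(t-y)}\big)^l$ lies in $\Pi_n$, equals
$1$ at $y$, and is $O(d(t,y)^{-l})$. By \eqref{eq:doub},
$K_n(y)\gtrsim n/w_n(y)$. Integration over $|y-x|\le1/n$ gives the first claim.

For the second, apply \eqref{eq:point} at $y$ with $p=2$ and $M=N+2s+1$. Since
$h(y)/w_n(y)\lesssim d(y,t)^{N+s}h(t)/w_n(t)$, we obtain
\[
\int|Q'|^2h\,d\mu\lesssim n^2\int|Q(t)|^2h(t)
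\Big(\frac n{w_n(t)}\int d(y,t)^{-s-1}d\mu(y)\Big)d\mu(t).
\]
The factor in parentheses is bounded by \eqref{eq:doub}.
\end{proof}

\section{Key lemmas relating kernels, commutators and weights}\label{sec:key}

Here $\mu$ is arbitrary and $n\ge1$ is fixed. We use standard facts from
\cite[Chapters 1 and 2]{S}. The polynomial $\varphi_n^*$ has no zeros in the
closed disc and is orthogonal to $\zeta,\dots,\zeta^n$, and
$|\varphi_n^*|=|\varphi_n|$ on $\T$. With $J=\operatorname{diag}(1,-1)$, the
Christoffel--Darboux formula reads
\begin{equation}\label{eq:CD}
(1-z\bar\xi)K_n(z,\xi)=\Psi(z)J\Psi(\xi)^*.
\end{equation}

\begin{lemma}\label{lem:fact}
If $g$ is a trigonometric polynomial and $f\in L^1(\mu)$, then on $\T$
\begin{align}
\int K_n(\cdot,\xi)g(\xi)\,dm(\xi)&=\Psi\,(P_+\otimes I_2)(J\Psi^*g),
\label{eq:fact}\\
[S_n,\zeta](\bar\zeta f)&=\Psi J\int\Psi^*f\,d\mu.\label{eq:comm}
\end{align}
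\end{lemma}

\begin{proof}
For $|z|<1$, divide \eqref{eq:CD} by $1-z\bar\xi$ and integrate against
$g\,dm$. This gives \eqref{eq:fact} at $z$. Both sides are polynomials, so the
identity extends to $\T$. The operator in \eqref{eq:comm} is
$S_n-\zeta S_n\bar\zeta$, whose kernel is \eqref{eq:CD}.
\end{proof}

For a positive continuous function $h$ put $V_h=\int h\,\Psi^*\Psi\,d\mu$, so
that $V(z)=V_{P_z}$. Since $\varphi_n$ and $\varphi_n^*$ are linearly
independent, $V_h$ is positive definite. Its diagonal entries are equal, and
therefore
\begin{equation}\label{eq:adj}
JV_hJ=(\det V_h)V_h^{-1},\qquad \|V_h^{1/2}JV_h^{1/2}\|=\sqrt{\det V_h}.
\end{equation}
We now bound this determinant from above and from below.

\begin{lemma}\label{lem:det}
There is a holomorphic matrix function $F$ on the disc with $(F+F^*)/2=V$ and
$\det F=1$. Consequently $\det V(z)\le1$, and
\[
|\arg\ip{F(z)e}{e}|\le\arccos\sqrt{\det V(z)},\qquad e\in\C^2\setminus\{0\}.
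\]
\end{lemma}

\begin{proof}
Write $u=\varphi_n^*$, $v=\varphi_n$ and $H=(\zeta+z)/(\zeta-z)$. Put
\[
F_{11}=F_{22}=G=\int H|v|^2d\mu,\quad
F_{12}=\int(H+1)\bar uv\,d\mu,\quad
F_{21}=\int(H-1)\bar vu\,d\mu .
\]
Then $F$ differs from $\int H\,\Psi^*\Psi\,d\mu$ by a skew-Hermitian constant,
so its Hermitian part is $V$.

Fix $z$ and let $b=v(z)/u(z)$. The function $Q=(v-bu)/(\zeta-z)$ belongs to
$\Pi_n$, so $\zeta Q\perp u$ and $Q\perp v$. As $H+1=2\zeta/(\zeta-z)$ and
$H-1=2z/(\zeta-z)$, these relations give
\[
F_{12}=b(G+1),\qquad G-1=bF_{21}.
\]
Hence $F_{12}F_{21}=G^2-1$, that is, $\det F=1$.

Write $F=V^{1/2}(I_2+iY)V^{1/2}$, where $Y$ is Hermitian with eigenvalues
$y_1,y_2$. The identity $(1+iy_1)(1+iy_2)\det V=1$ forces $y_2=-y_1$ and
$(1+\|Y\|^2)\det V=1$. Both consequences follow, because
$|\operatorname{Im}\ip{Fe}e|\le\|Y\|\ip{Ve}e$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $\|Q'\|_{L^2(h\mu)}\le B\|Q\|_{L^2(h\mu)}$ for all
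$Q\in\Pi_{n+1}$. Then
\[
\int hK_n\,d\mu\le2B\sqrt{\det V_h}.
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:CD} on the diagonal gives $K_n=|\Psi'J\Psi^*|$. The
two entries of the row $\Phi=\Psi V_h^{-1/2}$ lie in $\Pi_{n+1}$ and are
orthonormal in $L^2(h\mu)$. By \eqref{eq:adj},
\[
K_n=|\Phi'\,V_h^{1/2}JV_h^{1/2}\,\Phi^*|\le\sqrt{\det V_h}\;|\Phi'|\,|\Phi|.
\]
Now integrate and use the Cauchy--Schwarz inequality.
\end{proof}

A lower bound for the determinant yields a reverse H\"older inequality, by the
classical argument of Kolmogorov and Smirnov for functions with values in a
sector.

\begin{proposition}\label{prop:RH}
Let $0\le r<1$ and $\eta>0$, and suppose that $U(x)=V(re^{ix})$ satisfies
$\det U\ge\eta^2$ on $\T$. Put $q=1+\eta/2$. Then every arc $I$ has a positive
definite matrix $R_I$ such that
\[
\fint_I\|U^{1/2}R_I^{-1}\|^{2q}+\fint_I\|R_IU^{-1/2}\|^{2q}\le C(\eta).
\]
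One can take $R_\T=V(0)^{1/2}$.
\end{proposition}

\begin{proof}
Let $\alpha=\arccos\eta\le\pi/2-\eta$, and note that $q\alpha<\pi/2$. For
$e\ne0$ the function $G_e(z)=\ip{F(rz)e}e$ has positive real part on the closed
disc. By Lemma \ref{lem:det} and the maximum principle, $|\arg G_e|\le\alpha$
there. Thus $|G_e|^q\cos q\alpha\le\Re(G_e^q)$ and $\eta|G_e|\le\Re G_e$. It
follows that
\[
\int P_z\,|U^{1/2}e|^{2q}dm\le\int P_z|G_e|^qdm
\le\frac{|G_e(z)|^q}{\cos q\alpha}
\le\frac{\ip{V(rz)e}e^q}{\eta^q\cos q\alpha}.
\]
If $I$ has center $x_I$, take $z=(1-m(I))e^{ix_I}$, so that
$\chi_I/m(I)\lesssim P_z$, and set $R_I=V(rz)^{1/2}$. Letting $e$ run over the
columns of $R_I^{-1}$ bounds the first integral. For the second, recall that
$\|A^{-1}\|=\|A\|/|\det A|$ for $2\times2$ matrices, and that
$\det(U^{1/2}R_I^{-1})\ge\eta$ by Lemma \ref{lem:det}.
\end{proof}

\section{The weights $U_n$}\label{sec:U}

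In this section $\mu$ is doubling. The Poisson kernel at $(1-1/n)e^{ix}$ is
comparable to $n\,d(x,\cdot)^{-2}$. In particular $U_n(x)\simeq U_n(y)$, as
quadratic forms, when $|x-y|\le1/n$.

\begin{proposition}\label{prop:U}
We have $1\lesssim\det U_n\le1$. Moreover, for $e\in\C^2$ and $1<p<\infty$,
\begin{align}
|\Psi(x)e|&\lesssim w_n(x)^{-1/2}|U_n^{1/2}(x)e|,\label{eq:PsiU}\\
w_n(x)^{1-p/2}|U_n^{1/2}(x)e|^p&\lesssim
n\int|\Psi(y)e|^pd(x,y)^{-p}d\mu(y).\label{eq:UPsi}
\end{align}
\end{proposition}

\begin{proof}
Let $h=d(x,\cdot)^{-N}$ with $N\ge2$. Then $nV_h\lesssim U_n(x)$. Lemmas
\ref{lem:bern} and \ref{lem:lower} give $\det(nV_h)\gtrsim1$, and Lemma
\ref{lem:det} gives $\det U_n(x)\le1$. This proves the first claim. It also
shows that the eigenvalues of $U_n(x)^{-1/2}\,nV_h\,U_n(x)^{-1/2}$ are bounded
above and have product bounded below. Hence
\begin{equation}\label{eq:equiv}
U_n(x)\simeq nV_h\qquad\text{for each fixed }N\ge2.
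\end{equation}

Estimate \eqref{eq:PsiU} is \eqref{eq:point} for $Q=\Psi e$ with $p=M=2$. To
prove \eqref{eq:UPsi}, denote its right side by $w_n(x)\Theta$. Applying
\eqref{eq:point} at $y$ with $M=p$, and then \eqref{eq:doub}, we get
$|Q(y)|^p\lesssim d(x,y)^{s+p}\Theta$. Therefore
$|Q(y)|^2\lesssim d(x,y)^{2s+2}\Theta^{2/p}$. Taking $N=3s+3$ in
\eqref{eq:equiv} and using \eqref{eq:doub} again gives
$|U_n^{1/2}(x)e|^2\lesssim w_n(x)\Theta^{2/p}$, which is \eqref{eq:UPsi}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{th:main}, \ref{th:crit} and \ref{th:stek}}
We use the notation
\[
X_p=w_n^{1/p-1/2}U_n^{1/2},
\]
so that the weight in Theorem \ref{th:crit} is $X_p^{\,p}$. We write
$\|\cdot\|_p$ for the norm of $L^p(dx)$.

\begin{proof}[Proof of Theorem \ref{th:crit}]
Suppose first that the $A_p$ condition holds. Let $f\in L^p(\mu)$ and let $g$
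be as in \eqref{eq:in}. Since $\Lambda_n$ reproduces $K_n(\zeta,\cdot)$, the
function $S_nf$ is the left side of \eqref{eq:fact}. By \eqref{eq:adj} and
Proposition \ref{prop:U},
\[
|U_n^{1/2}J\Psi^*|\le\|U_n^{1/2}JU_n^{1/2}\|\,|\Psi U_n^{-1/2}|
\lesssim w_n^{-1/2}.
\]
Using in turn \eqref{eq:out}, \eqref{eq:PsiU}, (M2), this bound and
\eqref{eq:in}, we obtain
\begin{align*}
\|S_nf\|_{L^p(\mu)}
&\lesssim\|w_n^{1/p}\Psi(P_+\otimes I_2)(J\Psi^*g)\|_p
\lesssim\|X_p(P_+\otimes I_2)(J\Psi^*g)\|_p\\
&\lesssim\|X_pJ\Psi^*g\|_p
\lesssim\|w_n^{1/p-1}g\|_p\lesssim\|f\|_{L^p(\mu)}.
\end{align*}

Conversely, let $A$ be the norm of $S_n$ on $L^p(\mu)$. By (M1) it suffices to
bound the averaging operators. On arcs shorter than $1/n$ each function
$|X_pe|$ is comparable to a constant, so we only consider arcs with
$|I|\ge1/n$. Let $x_I$ be the center of $I$ and put
$a(y)=(1+|y-x_I|/|I|)^{-1}$. Then
$n\int_Id(x,y)^{-p}dx\lesssim a(y)^p$, and likewise for $p'$. Also
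$|X_p^{-1}Je|\simeq|X_{p'}e|$, by \eqref{eq:adj} and $\det U_n\simeq1$.
Integrating \eqref{eq:UPsi} over $I$, with exponents $p$ and $p'$, therefore
gives
\begin{equation}\label{eq:two}
\|X_pe\|_{L^p(I)}\lesssim\|a\Psi e\|_{L^p(\mu)},\qquad
\|X_p^{-1}Je\|_{L^{p'}(I)}\lesssim\|a\Psi e\|_{L^{p'}(\mu)}.
\end{equation}

Let $\|X_pg\|_{L^p(I)}=1$ and $v=\int_Ig\,dx$. By H\"older's inequality and
\eqref{eq:two},
\[
|\ip e{Jv}|\lesssim\|a\Psi e\|_{L^{p'}(\mu)}\qquad\text{for all }e\in\C^2.
\]
In other words, $Jv$ lies in a fixed multiple of the convex body average of
$a\Psi^*$. Indeed, the Hahn--Banach theorem provides $f$ with
\[
\|f\|_{L^p(\mu)}\lesssim1,\qquad\int a\Psi^*f\,d\mu=Jv.
\]
A commutator does not change when a constant is subtracted from its symbol, so
\eqref{eq:comm} yields
\[
a\Psi v=a\,[S_n,\zeta-e^{ix_I}](\bar\zeta af).
\]
Since $a\le1$ and $a|\zeta-e^{ix_I}|\le|I|$, the right side has norm
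$\lesssim A|I|$ in $L^p(\mu)$. By \eqref{eq:two},
$\|X_p\fint_Ig\|_{L^p(I)}\lesssim A$, as required.

Finally,
\[
\|X_p(x)X_p(y)^{-1}\|\ge\Big(\frac{\det X_p(x)}{\det X_p(y)}\Big)^{1/2}
\simeq\Big(\frac{w_n(x)}{w_n(y)}\Big)^{1/p-1/2},
\]
and hence $[w_n^{1-p/2}]_{A_p}\lesssim[X_p^{\,p}]_{A_p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Clearly (ii) implies (i). The last assertion of Theorem \ref{th:crit} shows
that (i) implies (iii), because the $BMO$ norm of the logarithm of a weight is
controlled by its $A_p$ constant.

Assume (iii) and let $p_0\in E(\mu)$. By Theorem \ref{th:crit}, (M3) applies to
$X_{p_0}$ with constants independent of $n$. We have $X_p=e^\beta X_{p_0}$,
where $\beta=(1/p-1/p_0)\log w_n$. If $\beta_I$ is the mean of $\beta$ on $I$,
then
\[
\|X_p(x)X_p(y)^{-1}\|\le e^{\beta(x)-\beta_I}\|X_{p_0}(x)R_I^{-1}\|\cdot
e^{\beta_I-\beta(y)}\|R_IX_{p_0}(y)^{-1}\|.
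\]
For $p$ near $p_0$ we have $p<p_0+\delta/2$ and $p'<p_0'+\delta/2$, and
$\|\beta\|_{BMO}$ is as small as we wish, uniformly in $n$. The H\"older and
John--Nirenberg inequalities then give $\sup_n[X_p^{\,p}]_{A_p}<\infty$. Thus
$p\in E(\mu)$, which proves (ii).

If $w\in A_t$, then $w\,dx$ is doubling and $\sup_n[w_n]_{A_t}<\infty$. Indeed,
$w_n$ is comparable to a constant on arcs shorter than $1/n$. On longer arcs,
Jensen's inequality gives
\[
\fint_Iw_n\lesssim\fint_{3I}w,\qquad
\fint_Iw_n^{1-t'}\lesssim\fint_{3I}w^{1-t'}.
\]
Hence (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stek}]
Apply Proposition \ref{prop:RH} to $U_n$ with $I=\T$. As
$\operatorname{tr}V(0)=2$, we get $\int\|U_n\|^qdm\lesssim1$, where $q>1$
depends only on $D$. Since $U_n$ is essentially constant on arcs of length
$1/n$, also $\|U_n(x)\|\lesssim n^{1/q}$. By \eqref{eq:PsiU},
$w_n|\varphi_n|^2\lesssim\|U_n\|$, and the first two claims follow.

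If $w\in A_t$, we have just seen that $\sup_n\int w_n^{1-t'}dx<\infty$. By
\eqref{eq:out},
\[
\int|\varphi_n|^pd\mu\lesssim\int\|U_n\|^{p/2}w_n^{1-p/2}dx.
\]
For $p>2$ close to $2$, H\"older's inequality bounds this uniformly in $n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}
From now on $d\mu=w\,dm\in\mathcal W_T$. Implicit constants are absolute unless
a subscript says otherwise. We estimate the two quantities in Lemma
\ref{lem:lower} for
\[
h=P_z,\qquad|z|=1-L/n,\qquad L\ge1,\quad n\ge2L.
\]
The exponent $1/3$ comes from the first of them.

\begin{lemma}\label{lem:B13}
For $Q\in\Pi_{n+1}$ we have
$\|Q'\|_{L^2(h\mu)}\lesssim T^{1/3}n\|Q\|_{L^2(h\mu)}$.
\end{lemma}

\begin{proof}
Let $\lambda=T^{1/3}$ and $Z=\{|Q'|>\lambda n|Q|\}$. Divide $\T$ into $n$ equal
arcs $\Delta$, with centers $x_\Delta$, and put
$m_\Delta=\sup_\Delta(|Q'|+|Q''|/n)$. On $Z\cap\Delta$ we have
$|Q|\le\varepsilon$, where $\varepsilon=m_\Delta/(\lambda n)$.

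Let $f$ be the real or the imaginary part of $Q$, and let $\tau$ be the
truncation at the levels $\pm\varepsilon$. Integration by parts gives
\[
\int_{\Delta\cap\{|f|\le\varepsilon\}}(f')^2dx=\int_\Delta f'\,(\tau\circ f)'dx
\le\varepsilon\Big(2\sup_\Delta|f'|+\int_\Delta|f''|\,dx\Big)
\lesssim\frac{m_\Delta^2}{\lambda n}.
\]
By \eqref{eq:Lambda},
$m_\Delta^2\lesssim n^3\int|Q(y)|^2d(x_\Delta,y)^{-4}dy$. Since $L\ge1$, we
also have $h(x)\lesssim d(x,y)^2h(y)$. Summing over $\Delta$, we find
\[
\int_Z|Q'|^2h\,dm\lesssim\lambda^{-1}n^2\int|Q|^2h\,dm.
\]
We use $1\le w\le T$ on this term and $|Q'|\le\lambda n|Q|$ outside $Z$. The
result is
\[
\int|Q'|^2h\,d\mu\lesssim(T/\lambda+\lambda^2)\,n^2\int|Q|^2h\,d\mu,
\]
and $T/\lambda=\lambda^2=T^{2/3}$.
\end{proof}

The second estimate follows from Landau's eigenvalue count \cite{L}.

\begin{lemma}\label{lem:dos}
If $L$ is large enough in terms of $T$, then $\int hK_n\,d\mu\gtrsim n$.
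\end{lemma}

\begin{proof}
Let $I$ be the arc of length $L/n$ centered at $z/|z|$, on which
$h\gtrsim n/L$. Consider the compression $A$ of multiplication by $\chi_I$ to
the subspace $\Pi_n$ of $L^2(m)$. Its eigenvalues $\lambda_j$ lie in $[0,1]$
and add up to $L/2\pi$. The Dirichlet kernel is $O(\min(n,|x|^{-1}))$, so
\[
\sum_j\lambda_j(1-\lambda_j)=\operatorname{tr}(A-A^2)\lesssim
\int_I\int_{\T\setminus I}\min(n,|x-y|^{-1})^2\,dy\,dx\lesssim\log(2+L).
\]
The eigenvalues below $1-1/(2T)$ therefore have sum $O(T\log(2+L))$. This is at
most $L/4\pi$ for large $L$, and then at least $L/4\pi$ eigenvalues are
$\ge1-1/(2T)$. If $Q$ is in the span of their eigenvectors, then
\[
\int_{\T\setminus I}|Q|^2d\mu\le T\int_{\T\setminus I}|Q|^2dm
\le\frac12\int|Q|^2dm\le\frac12\int|Q|^2d\mu.
\]
Let $(Q_j)$ be a basis of this span that is orthonormal in $L^2(\mu)$. Then
$K_n\ge\sum_j|Q_j|^2$, so $\int_IK_n\,d\mu\ge L/8\pi$.
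\end{proof}

The next lemma provides the examples.

\begin{lemma}\label{lem:ex}
For large $T$ there is $\kappa\in(0,1/4)$, with $\kappa\lesssim T^{-1/3}$, such
that $M_n(T)\gtrsim_Tn^{1/2-\kappa}$.
\end{lemma}

\begin{proof}
\emph{The weight.} Let $\delta=T^{-1/3}$, and let $\omega$ equal $T$ on
$[-\delta,\delta]$ and $1$ on the rest of $\T$. Its Fourier coefficients
$\omega_k$ are real, with
\[
\omega_0=1+\frac{(T-1)\delta}\pi,\qquad\omega_1=\frac{(T-1)\sin\delta}\pi.
\]
Thus $\rho=\omega_1/\omega_0$ satisfies $0<1-\rho\lesssim T^{-2/3}$. For large
$T$ we can choose $\kappa$ as in the statement with
\begin{equation}\label{eq:kappa}
\cos\pi\kappa<\rho^2.
\end{equation}

Since $M_n(T)\ge1$, we may assume that $n$ is large in terms of $T$. Let
$N=\lfloor n/4\rfloor$ and
\[
a(x)=-e^{i(n+1)x}\sum_{0<|k|<N}\Big(1-\frac{|k|}N\Big)\frac{e^{-ikx}}{\pi k}.
\]
The sum is a Fej\'er mean of $-i(1-x/\pi)$, $0<x<2\pi$, so $\max|a|<1$. Let
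$w(x)$ be the harmonic extension of $\omega$ evaluated at the point $a(x)$:
\[
w=\omega_0+\sum_{k\ge1}\omega_k(a^k+\bar a^k).
\]
Then $1\le w\le T$.

\emph{The Gram matrix.} For $k\ge2$ all frequencies of $a^k$ exceed $n$. Put
$\gamma(k)=(1-k/N)_+/(\pi k)$ for $k\ge1$. The Gram matrix of
$1,\zeta,\dots,\zeta^n$ in $L^2(w\,dm)$ is then $\omega_0(I-\rho H)$, where
$H_{ij}=\gamma(n+1-|i-j|)$. The matrix $H$ only links indices $i<N$ with
indices $n-j$, $j<N$, and it does so through
\[
\Gamma=\big(\gamma(i+j+1)\big)_{0\le i,j<N}.
\]
The entries of $\Gamma$ are nonnegative, and $\|\Gamma\|\le1$ by Hilbert's
inequality.

Let $e_0$ be the first coordinate vector. The polynomial
$K_{n+1}(\cdot,0)=\varphi_n^*(0)\varphi_n^*$ has coefficient vector
$\omega_0^{-1}\sum_k\rho^kH^ke_0$. The entries of $H^ke_0$ have the same sum as
those of $\Gamma^ke_0$. Also $0<\varphi_n^*(0)\le1$, because $w\ge1$. Hence
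\begin{equation}\label{eq:sumu}
|\varphi_n(1)|\ge K_{n+1}(1,0)=\omega_0^{-1}\sum_ju_j,
\qquad u=(I-\rho\Gamma)^{-1}e_0.
\end{equation}

\emph{A subsolution.} Put $t_j=j+1/2$ and $\ell=\lfloor(1-\rho)N/2\rfloor$.
Then
\[
\Gamma_{ij}\ge\frac\rho{\pi(t_i+t_j)},\qquad i,j<\ell.
\]
Recall that $\int_0^\infty t^{-1/2-\kappa}(1+t)^{-1}dt=\pi/\cos\pi\kappa$. By
\eqref{eq:kappa} and the convergence of Riemann sums, there is $i_0=i_0(T)$
such that the first of the inequalities
\[
\rho^2\sum_{j\ge0}\frac{t_j^{-1/2-\kappa}}{\pi(t_i+t_j)}\ge t_i^{-1/2-\kappa},
\qquad
\sum_{j\ge0}\frac{t_j^{-1/2}}{\pi(t_i+t_j)}\le t_i^{-1/2}
\]
holds for $i\ge i_0$. The second holds for all $i$, since the midpoint sums of
a convex function do not exceed its integral. We may assume $\ell>i_0$.

Define $y_j=t_j^{-1/2-\kappa}-t_\ell^{-\kappa}t_j^{-1/2}$. Its positive part
$y^+$ is supported in $j<\ell$ and bounded by $2$. For $i_0\le i<\ell$,
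\[
\rho(\Gamma y^+)_i\ge\rho^2\sum_{j\ge0}\frac{y_j}{\pi(t_i+t_j)}\ge y_i.
\]
It follows that, entry by entry,
\[
(I-\rho\Gamma)y^+\le2\chi_{\{i<i_0\}}\le C_T\,\rho\Gamma e_0.
\]
The matrix $(I-\rho\Gamma)^{-1}$ has nonnegative entries and maps
$\rho\Gamma e_0$ to $u-e_0$. Therefore $y^+\le C_Tu$, and
\[
\sum_ju_j\gtrsim_T\sum_{t_j\le t_\ell/2}(1-2^{-\kappa})\,t_j^{-1/2-\kappa}
\gtrsim_Tn^{1/2-\kappa}.
\]
Together with \eqref{eq:sumu}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Fix $L=L(T)$ as in Lemma \ref{lem:dos} and let $n\ge2L$. Lemmas
\ref{lem:lower}, \ref{lem:B13} and \ref{lem:dos} give
\[
\sqrt{\det V(z)}\ge\eta:=c_0T^{-1/3},\qquad|z|=1-L/n,
\]
with $c_0>0$ absolute. Proposition \ref{prop:RH} therefore applies to
$U(x)=V((1-L/n)e^{ix})$ with $2q=2+\eta$. For $p=2+\eta$ we have $p'<p=2q$, and
we conclude that $[U^{p/2}]_{A_p}\lesssim_T1$.

Now $U_n\simeq_TU$, $w_n\simeq_T1$, and the doubling constant of $\mu$ is at
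most $2T$. Theorem \ref{th:crit}, whose proof treats each $n$ separately, gives
$\|S_n\|_{L^p(\mu)\to L^p(\mu)}\lesssim_T1$. For $n<2L$ this follows from
$|K_n|\le n$. Hence $p_S(T)\ge2+\eta$.

The rank one operator $S_{n+1}-S_n$ has norm
$\|\varphi_n\|_{L^p(\mu)}\|\varphi_n\|_{L^{p'}(\mu)}$ on $L^p(\mu)$. The second
factor is at least $\|\varphi_n\|_{L^1(m)}$. That is at least the leading
coefficient of $\varphi_n$, which is at least $T^{-1/2}$. Thus
$p_S(T)\le p_\varphi(T)$, and $\|\varphi_n\|_{L^{2+\eta}(m)}\lesssim_T1$.

Finally we use Nikolskii's inequality
$\|\varphi_n\|_\infty\lesssim n^{1/p}\|\varphi_n\|_{L^p(m)}$, which follows
from \eqref{eq:Lambda}. With $p=2+\eta$ it gives the upper bound for $M_n(T)$.
The lower bound is Lemma \ref{lem:ex}, and by the same inequality it implies
$p_\varphi(T)\le2/(1-2\kappa)\le2+8\kappa$.
\end{proof}

\section{An application of Theorem \ref{th:main}}\label{sec:app}

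We return to the original setting of the problem. A weight $v$ belongs to
$A_\infty[-1,1]$ if there are $C,\delta>0$ such that
\begin{equation}\label{eq:Ainf}
\int_Ev\le C\Big(\frac{|E|}{|I|}\Big)^\delta\int_Iv
\end{equation}
for all intervals $I\subset[-1,1]$ and all measurable $E\subset I$. On $\T$ the
same condition characterizes $\bigcup_tA_t$ \cite{CF}.

\begin{corollary}
If $v\in A_\infty[-1,1]$, there is $\varepsilon>0$ such that the orthonormal
polynomials of $v$ form a Schauder basis of $L^p([-1,1],v\,dx)$ whenever
$|p-2|<\varepsilon$.
\end{corollary}

\begin{proof}
Let $w(x)=v(\cos x)|\sin x|$. For an interval $I\subset[0,\pi]$ we have
$\sup_I\sin\lesssim\fint_I\sin$, so $|\cos(E)|/|\cos(I)|\lesssim|E|/|I|$ for
$E\subset I$. Thus $w$ satisfies \eqref{eq:Ainf} on $[0,\pi]$. The map
$x\mapsto|x|$ is at most two to one and sends each arc to an interval at least
half as long, so $w\in A_\infty(\T)$.

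By Theorem \ref{th:main}, the operators $\zeta^{-n}S_{2n+1}\zeta^n$ are
uniformly bounded on $L^p(w)$ for $p$ near $2$. They are the orthogonal
projections onto the trigonometric polynomials of degree at most $n$, and they
commute with $x\mapsto-x$. On even functions they therefore project onto the
polynomials of degree at most $n$ in $\cos x$. After the substitution
$t=\cos x$ they become the partial sums of the expansion with respect to $v$.
Polynomials are dense in $L^p(v)$, so these partial sums converge.
\end{proof}

\end{document}
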